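# The Vacuum and the Power Spectrum of Inflation with a Minimum Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimum length gives inflationary fluctuations a bounded dispersion relation, together with a Jacobian that acts as a damping term. Hassan and Sloth obtained a flat spectrum in one such model from a real mode function, which leaves the amplitude undetermined. We quantize their theory for a general commutator. A vacuum exists if and only if $bH<1$ in the far past, where $b\ge3$ measures how fast the dispersion relation saturates, and it is then unique. For Unruh dispersion relations $b=\infty$, and every state with a flat spectrum has infinite energy density. When the vacuum exists, we derive the leading correction to the de Sitter amplitude in closed form, for a deformation of any order $\alpha$. Without the Jacobian, this formula proves conjectures of Macher and Parentani. With it, the correction is multiplied by $\alpha+2$. We also solve two commutators exactly, and show that a change in the early expansion rate can leave oscillations that no amount of later inflation removes.

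## 1 Introduction

Inflation traces the anisotropies of the microwave background to vacuum fluctuations. If it lasts long enough, the observed modes begin with wavelengths below the Planck length, and one has to ask how the predictions depend on the physics at that scale [1].

The most studied answer replaces the linear dispersion relation by a non-linear one [1,2]. The spectrum is then robust as long as the evolution is adiabatic. Macher and Parentani [3] studied the size of the correction when the first deviation from linearity has relative order $(p/\Lambda)^\alpha$. They solved a case with $\alpha=2$ exactly. On numerical evidence, they conjectured that the correction is $\delta(\alpha,d)(H/\Lambda)^\alpha$ in general, and that $\delta$ changes sign at $\alpha=d,d+2,\dots$ in $d$ space dimensions.

A second approach starts from a commutator with a minimum length [4]. In Kempf's implementation [5] each mode is created at a finite time. The same is true in that of Palma and Patil [6], who found exact modes for one commutator and an upper bound on $H$.

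Hassan and Sloth [7] proposed an implementation in which the modes exist at all times, the frequency is bounded, and a phase space Jacobian damps the field at high momentum. For one Unruh dispersion relation [8] in de Sitter space, they used the damping to select a solution and found a flat spectrum. As they noted, this solution is real and has zero Wronskian. It therefore gives neither a quantum state nor an amplitude. More recently, saturating dispersion relations without a Jacobian were shown to admit inequivalent quantizations [9].

In this paper we determine which commutators in the theory of [7] have a vacuum, and we compute its spectrum. Strong damping turns out to destroy the vacuum, while weak damping leaves exactly one. Our calculation of the amplitude also applies without the Jacobian, where it settles the conjectures of [3].

Section 2 puts the theory in canonical form. In section 3 we derive the criterion for a vacuum on a general background and apply it to the Unruh case. Section 4 contains the amplitude, the exact solutions and the effect of earlier epochs. We set $\hbar$ and the minimum length to one.

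## 2 The minimum length theory in flat RW space-time

### 2.1 The action and the damping rate

Let $n$ be the comoving momentum, $v=n/a$ the physical momentum, and $H=\dot a/a>0$. A commutator $[x^i,p^j]=if(p)\delta^{ij}+\cdots$ defines the frequency $\rho(v)=v/f(v)$. We assume that $\rho$ is smooth for $v>0$, with $\rho'>0$, $\rho(0)=0$, $\rho'(0^+)=1$ and $\rho(\infty)=1$. In cosmic time the action of [7] is

$$S=\frac12\int dt\,d^3n\;a^3J\left(|\dot\phi|^2-\rho^2|\phi|^2\right),\qquad J=\frac{\rho^2\rho'}{v^2}. \tag{1}$$

We take this as the definition of the theory. Each real Fourier component is an oscillator with a time-dependent mass. Define

$$Z(v)=\frac{J\rho}{v^3}=\frac{\rho^3\rho'}{v^5},\qquad g(v)=-\frac v2\,\frac{Z'}{Z}. \tag{2}$$

The variables $q=(n^3Z)^{1/2}\phi$ and $p=(n^3Z)^{-1/2}a^3J\dot\phi$ satisfy $[q,p]=i$ and

$$\dot q=\rho\,p+Hg\,q,\qquad \dot p=-\rho\,q-Hg\,p. \tag{3}$$

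The energy of the mode is $E=\rho N/2$, where $N=\langle q^2+p^2\rangle$ is one plus twice the occupation number.

We call a commutator *regular* if $g$ has a limit $b$ as $v\to\infty$, and if $\int_1^\infty|g'|dv<\infty$ when $b$ is finite. This holds whenever $g$ is eventually monotonic. Since $\int_0^\infty Zv^5dv=1/4$ is finite, $b\ge3$. The following examples are all regular.

- The Unruh relations $\rho=\tanh^{1/\gamma}(v^\gamma)$ have $g\simeq\gamma v^\gamma$, so $b=\infty$.
- Algebraic relations with $1-\rho\propto v^{-s}$ at large $v$ have $b=3+s/2$.
- In particular, $b=7/2$ for the "soft" commutator $f=\frac12(1+\sqrt{1+4v^2})$ of [4,7] and for $f=1+v$, while $b=4$ for $f=\sqrt{1+v^2}$.

### 2.2 States and their spectra

We allow any state of a mode, pure or mixed, with finite second moments. The symmetrized matrix of second moments of $(q,p)$ has trace $N$. By the uncertainty relation its determinant is at least $1/4$, so its smaller eigenvalue is at least $1/(4N)$. If $T$ is the matrix that evolves (3) from $t_1$ to $t_2$, it follows that

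$$\frac{\|T\|^2}{4N(t_1)}\le N(t_2)\le\|T\|^2N(t_1). \tag{4}$$

In a de Sitter stage, put $\kappa=1/H$. Then $d/d\ln v=-\kappa\,d/dt$, and (3) depends on $n$ only through $v$. The variables $\varphi=Z^{-1/2}q$ and $\psi=v^2Z^{1/2}p$ obey

$$\frac{d\varphi}{d\ln v}=-\frac{\kappa\rho}{v^2Z}\,\psi,\qquad \frac{d\psi}{d\ln v}=2\psi+\kappa\rho\,v^2Z\,\varphi .$$

The off-diagonal coefficients are $O(v)$ as $v\to0$. By Gronwall's inequality, both variables stay bounded and $\varphi$ tends to a non-zero linear observable $X$. The power spectrum is

$$\mathcal P(n)=\frac{\langle X^2\rangle}{2\pi^2}\equiv\left(\frac H{2\pi}\right)^2R. \tag{5}$$

The standard theory has $R=1$. Any prescription that assigns the same state to all modes at equal $v$ gives a flat spectrum. The real question is therefore which state is selected, and with what $R$.

## 3 Trans-Planckian damping and the initial state

We first consider a finite interval of time, which requires no extrapolation to the beginning of inflation. We then construct the vacuum and return to the example of [7].

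### 3.1 Evolution over a finite time

Call a state of the field *bounded* at time $t$ if $N(t)$ stays bounded as $n\to\infty$. In this subsection we assume only that $g\ge0$ at large $v$. This is true for every regular commutator and for every concave $\rho$.

**Result 1.** *On any expanding background, if $\rho'(v)/\rho'(2v)$ is bounded for $v\ge1$, then bounded states remain bounded. Otherwise no state is bounded at two times with $0<t_2-t_1<\pi/2$.*

Let $Z_1$ and $Z_2$ be the values of $Z$ at the two times, for a mode of large $n$. We claim that

$$\frac{Z_2}{Z_1}\cos^2(t_2-t_1)\le\|T\|^2\le\frac{Z_2}{Z_1}, \tag{6}$$

where the lower bound requires $t_2-t_1<\pi/2$.

The upper bound follows from $\frac{d}{dt}(q^2+p^2)=2Hg(q^2-p^2)$ and $\frac d{dt}\ln Z=2Hg$. For the lower bound, take the classical solution with $(q,p)=(1,0)$ at $t_1$. The ratio $u=-p/q$ satisfies

$$\dot u=\rho(1+u^2)-2Hg\,u,\qquad \frac{d\ln q}{dt}=Hg-\rho u. \tag{7}$$

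Hence $0\le u\le\tan(t-t_1)$. Integrating the second equation gives $q(t_2)\ge(Z_2/Z_1)^{1/2}\cos(t_2-t_1)$, which proves (6).

Since $Z$ is monotonic at large $v$, the ratio $Z(v)/Z(\lambda v)$ is bounded there for one $\lambda>1$ if and only if it is bounded for all. By (2), this is the stated condition on $\rho'$. Result 1 now follows from (4) and (6).

The condition on $\rho'$ forbids saturation faster than every power. For the Unruh relations, every state obeys

$$N(t_1)N(t_2)\ge C\exp\left[2n^\gamma\left(a(t_1)^{-\gamma}-a(t_2)^{-\gamma}\right)\right] \tag{8}$$

at large $n$, whenever $0<t_2-t_1<\pi/2$.

### 3.2 The vacuum

Now let $H(t)$ tend to $H_->0$ as $t\to-\infty$, with $\dot H$ integrable in the past. No slow-roll condition is imposed. In the spirit of Olbermann's states of low energy [10], consider the mean energy of a mode over its past,

$$\bar E=\liminf_{\tau\to\infty}\frac1\tau\int_{t_0-\tau}^{t_0}E\,dt .$$

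**Result 2.** *Let the commutator be regular. If $bH_-\ge1$, then $\bar E=\infty$ in every state. If $bH_-<1$, then*

$$\bar E\ge\frac{1}{2\sqrt{1-b^2H_-^2}}, \tag{9}$$

*with equality for exactly one state. This state, the vacuum, is pure and Gaussian.*

Suppose first that $bH_-\ge1$. By (4), $N(t-\tau)+N(t)\ge\|T\|$, where $T$ evolves from $t-\tau$ to $t$. If $b=\infty$, equation (6) with $\tau=1$ shows that $\|T\|\to\infty$ as $t\to-\infty$. If $b$ is finite, then

$$T\to e^{\tau A},\qquad A=\begin{pmatrix}bH_-&1\\-1&-bH_-\end{pmatrix}.$$

The matrix $A$ either has a positive eigenvalue or is nilpotent and non-zero, so $\|e^{\tau A}\|$ is unbounded in $\tau$. In both cases, averaging over $t$ gives $\bar E=\infty$.

Suppose next that $bH_-<1$. At early times define $\sigma$ by $\tanh\sigma=Hg/\rho$. By our assumptions $\sigma$ has finite total variation in the past, and it tends to $\sigma_-=\operatorname{artanh}(bH_-)$. Introduce the canonical pair

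$$Q=e^{\sigma/2}\,\frac{q+p}{\sqrt2},\qquad P=e^{-\sigma/2}\,\frac{p-q}{\sqrt2}.$$

With $\Omega=\rho/\cosh\sigma$, equation (3) becomes

$$\dot Q=\Omega P+\tfrac12\dot\sigma Q,\qquad \dot P=-\Omega Q-\tfrac12\dot\sigma P. \tag{10}$$

The adiabatic invariant $I=Q^2+P^2$ satisfies $\dot I=\dot\sigma(Q^2-P^2)$, so $|\dot I|\le|\dot\sigma|I$ on every real solution. As a quadratic form on the space of solutions, $I(t)$ therefore has a limit $I_-$ as $t\to-\infty$, with

$$e^{-\mathcal V(t)}I(t)\le I_-\le e^{\mathcal V(t)}I(t),\qquad \mathcal V(t)=\int_{-\infty}^t|\dot\sigma|\,dt'. \tag{11}$$

The form $I_-$ is positive and has unit determinant. As an operator it is an oscillator Hamiltonian, with lowest eigenvalue $1$ and a unique Gaussian ground state.

To relate $I_-$ to the energy, use

$$q^2+p^2=I\cosh\sigma+(P^2-Q^2)\sinh\sigma,\qquad \frac d{dt}(QP+PQ)=2\Omega(P^2-Q^2).$$

All second moments are bounded in the past by (11), and $\Omega$ has a positive limit. Hence $\langle P^2-Q^2\rangle$ averages to zero, and $\bar E=\frac12\cosh\sigma_-\,\langle I_-\rangle$. This proves Result 2.

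Since $b\ge3$, no regular commutator has a vacuum when $H_-\ge1/3$. For the soft commutator the exact condition is $H_-<2/7$.

In the de Sitter vacuum, $E$ is bounded for $v\ge1$ and is $O(1/v)$ as $v\to0$. If modes are counted with the reduced measure $J\,d^3v$ suggested in [7], whose total volume is $4\pi/3$, the energy density is therefore finite.

### 3.3 The Unruh dispersion relation

One might hope that the reduced measure also rescues the case $b=\infty$. It does not.

**Result 3.** *Let $b=\infty$, and let the expansion be de Sitter from some time on. Suppose that $\mathcal P(n)$ lies between two positive constants at large $n$. Then, at any fixed time in the de Sitter stage and for any $\epsilon>0$,*

$$E\ge C_\epsilon\,\frac{v^{3-\epsilon}}{J(v)} \tag{12}$$

*at large $v$, with $C_\epsilon>0$. Both $\int E\,d^3v$ and $\int EJ\,d^3v$ diverge.*

Choose $\theta>0$ with $2\theta\kappa=\epsilon$, and $v_0$ such that $2Hg\theta>1+\theta^2$ for $v\ge v_0$. By (7), a solution that starts with $u=0$ at $v_1>v_0$ keeps $0\le u\le\theta$ until it reaches $v_0$. On this interval $d\ln q/dt\ge Hg-\theta$.

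Normalize the solution by $q(v_0)=1$, and let $v_1\to\infty$ along a sequence on which $u(v_0)$ converges. We obtain a non-zero solution $(q_*,p_*)$ with

$$q_*^2+p_*^2\le C\,Z(v)\,v^{\epsilon},\qquad v\ge v_0 .$$

The observable $\Pi=q_*p-p_*q$ is conserved, and $\langle\Pi^2\rangle\le(q_*^2+p_*^2)N$.

There are two possibilities. Either $\Pi$ is a non-zero multiple of $X$, or $[X,\Pi]$ is a non-zero constant. Neither constant depends on $n$. In the first case the lower bound on $\mathcal P$ bounds $\langle\Pi^2\rangle$ away from zero. In the second case the upper bound on $\mathcal P$ does so, by the uncertainty relation. Thus $N\ge C'v^{-\epsilon}/Z$, which is (12).

The solution $(q_*,p_*)$ tends to zero as $v\to\infty$. By constancy of the Wronskian it is the only such solution up to normalization, so it is the one retained in [7]. Discarding the other solution amounts to setting $\Pi=0$. If this condition is approached through normalized states, the amplitude tends to zero in the first case above and to infinity in the second.

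## 4 The power spectrum

### 4.1 The mode equation in de Sitter space

To include the models of [3], in this subsection and the next we allow $d$ space dimensions and arbitrary smooth positive functions $\rho$ and $J$. Thus $Z=J\rho/v^d$, and (3) is unchanged. Define

$$r=\int_0^v\rho(v')\,\frac{dv'}{v'},\qquad y=\kappa r .$$

Eliminating $p=-\partial_yq-(Hg/\rho)q$ from (3) gives

$$\partial_y^2q+\left[1-H^2V(Hy)\right]q=0,\qquad V(r)=\frac{\partial_r^2\sqrt Z}{\sqrt Z}. \tag{13}$$

A pure Gaussian state corresponds to a complex mode function with $\operatorname{Im}(q^*\partial_yq)=1/2$. Equivalently, $m=\partial_yq/q$ lies in the upper half plane and $|q|^2=1/(2\operatorname{Im}m)$. The asymptotic vacuum is defined by

$$m\to i\sqrt{1-H^2V(\infty)}\qquad(y\to\infty). \tag{14}$$

This agrees with section 3.2, where $b^2$ takes the place of $V(\infty)$. Indeed, the ground state of $I$ has $\langle q^2\rangle=\frac12\cosh\sigma$ and $\langle qp+pq\rangle=-\sinh\sigma$, which correspond to $m=i/\cosh\sigma$.

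In the standard theory $V=(\nu^2-\frac14)/r^2$ with $\nu=d/2$. The vacuum mode is then $h/\sqrt2$, where

$$h=h_1+ih_2=\sqrt{\pi y/2}\;\left(\mathrm J_\nu+i\mathrm Y_\nu\right)(y).$$

In the modified theory, $R=\lim_{y\to0}2|q/h|^2$.

### 4.2 The leading correction

We make two assumptions.

- At small $v$, for some $0<\alpha<\alpha'\le2\alpha$,
$$\rho/v=1-c\,v^\alpha+O(v^{\alpha'}),\qquad J=1-j\,v^\alpha+O(v^{\alpha'}).$$
The remainders keep their order under any number of applications of $v\partial_v$.
- As $v\to\infty$ we have $r\to\infty$, and every derivative of $V$ of order at least one is integrable on $1\le r<\infty$.

The second assumption holds for the algebraic commutators of section 2.1, since $V-b^2$ and its derivatives decay exponentially in $r$. It also holds for the dispersion relations used in [3], for which $V$ falls off as $r^{-2}$.

**Result 4.** *In the asymptotic vacuum, as $H\to0$ and for every $\epsilon>0$,*

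$$R=1+\left(c+\frac{\alpha+1}{\alpha+d}\,j\right)D(\alpha,d)\,H^\alpha+O(H^{\alpha'-\epsilon}), \tag{15}$$

*where*

$$D(\alpha,d)=\sqrt\pi\;\frac{\Gamma\!\left(1+\frac\alpha2\right)\Gamma\!\left(1+\frac{d+\alpha}2\right)}{\Gamma\!\left(\frac{3+\alpha}2\right)\Gamma\!\left(\frac{d-\alpha}2\right)}. \tag{16}$$

The derivation has four steps. The main difficulty is that, for large $\alpha$, the correction is much smaller than the error of a low-order WKB approximation.

*The potential near the origin.* Inverting $r(v)$ gives $v=r[1+cr^\alpha/(\alpha+1)+O(r^{\alpha'})]$. Therefore

$$\sqrt Z=r^{\frac12-\nu}\left[1-zr^\alpha+O(r^{\alpha'})\right],\qquad 2z=j+c\,\frac{\alpha+d}{\alpha+1}.$$

Write $H^2V(Hy)=(\nu^2-\frac14)/y^2+G(y)$. Differentiating twice, we find for $y\le1/H$ that

$$G=z\alpha(d-\alpha)H^\alpha y^{\alpha-2}+O\!\left(H^{\alpha'}y^{\alpha'-2}\right). \tag{17}$$

The remainder is again stable under $y\partial_y$.

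*Removing the high-momentum region.* Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $L=H^{-\eta}$ with a fixed $0<\eta<1$, and $G_L=\chi(y/L)G$. We show that replacing $G$ by $G_L$ changes $\ln R$ by less than any power of $H$.

Let $F$ denote either $(\nu^2-\frac14)/y^2+G$ or $(\nu^2-\frac14)/y^2+G_L$. On $y\ge L/2$, the function $F$ tends uniformly to zero with $H$. By (17) and the second assumption, its derivatives of order $l\ge1$ satisfy

$$\sup|F^{(l)}|\le C_lL^{-l},\qquad \int_{L/2}^\infty|F^{(l)}|\,dy\le C_lL^{1-l}. \tag{18}$$

The function $m$ solves $m'+m^2+1-F=0$. Consider the usual iteration of adiabatic approximations (compare [11]),

$$m_0=i\sqrt{1-F},\qquad m_{l+1}=i\sqrt{1-F+m_l'}.$$

The error of $m_l$ in the equation is $e_l=m_l'+m_l^2+1-F$. It obeys

$$e_0=m_0',\qquad e_{l+1}=-\left(\frac{e_l}{m_{l+1}+m_l}\right)'.$$

By induction, $e_l$ is a finite sum of products of derivatives of $F$, of total order at least $l+1$, with bounded coefficients. Hence (18) gives $\int_{L/2}^\infty|e_l|\,dy=O(L^{-l})$.

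A Riccati equation with real coefficients evolves $m$ by isometries of the hyperbolic upper half plane. The hyperbolic distance between $m$ and $m_l$ therefore changes at a rate of at most $|e_l|/\operatorname{Im}m_l$. By (14) it vanishes at infinity, so it is $O(L^{-l})$ at $y=L/2$.

Near $y=L/2$ the two choices of $F$ coincide, and so do their $m_l$. The two exact solutions are thus a distance $O(L^{-l})$ apart there. For smaller $y$ they obey the same equation, and this distance is conserved. Since it bounds the difference of $\ln\operatorname{Im}m$, we obtain

$$\ln R-\ln R_L=O(L^{-l})\quad\text{for every }l, \tag{19}$$

where $R_L$ is the amplitude computed with $G_L$.

*The Born series.* For $G_L$, the function $\tilde q=\sqrt2\,q$ solves the Jost equation [12]

$$\tilde q(y)=h(y)+\int_y^\infty\left[h_1(y)h_2(y')-h_2(y)h_1(y')\right]G_L(y')\,\tilde q(y')\,dy'.$$

With $w=y/(1+y)$, we have $|h_1|\le Cw^{\frac12+\nu}$ and $|h|\le Cw^{\frac12-\nu}$. The kernel in brackets is then bounded by $Cw(y)^{\frac12-\nu}w(y')^{\frac12+\nu}$. Each iteration gains a factor of order

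$$\int_0^\infty w\,|G_L|\,dy=O\big((HL)^\alpha\big).$$

As $y\to0$, the ratio $\tilde q/h$ tends to $1+i\int h_1G_L\tilde q\,dy$. Consequently

$$R_L=1-\pi\int_0^\infty y\,\mathrm J_\nu\mathrm Y_\nu\,G_L\,dy+O\big((HL)^{2\alpha}\big). \tag{20}$$

*The remaining integral.* For $y\ge1$, Hankel's expansion gives $y\mathrm J_\nu\mathrm Y_\nu=\operatorname{Im}[e^{2iy}B(y)]$ with $B^{(l)}=O(y^{-l})$. Split the integral using $\chi(y)$ and $1-\chi(y)$. The inner part converges absolutely. In the outer part, each integration by parts gains a factor $1/y$, uniformly in $L$.

Two conclusions follow. First, the remainder in (17) contributes $O(H^{\alpha'})$ to (20). Second, $\int\chi(y/L)\,y^{\alpha-1}\mathrm J_\nu\mathrm Y_\nu\,dy$ converges, faster than any power of $1/L$, to a function $M(\alpha)$ that is analytic for $\operatorname{Re}\alpha>0$.

For $0<\alpha<1$ the integral converges absolutely without the cutoff. Inserting $\mathrm Y_\nu=(\mathrm J_\nu\cos\pi\nu-\mathrm J_{-\nu})/\sin\pi\nu$ and using the Weber–Schafheitlin integral [13, §10.22(iv)], we get

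$$M(\alpha)=-\frac{1}{2\sqrt\pi}\,\frac{\Gamma\!\left(\frac\alpha2\right)\Gamma\!\left(\nu+\frac\alpha2\right)}{\Gamma\!\left(\frac{1+\alpha}2\right)\Gamma\!\left(1+\nu-\frac\alpha2\right)}.$$

Integer $\nu$ follows by continuity, and all $\alpha>0$ by analyticity.

The leading correction is thus $-\pi z\alpha(d-\alpha)M(\alpha)H^\alpha$, which equals the term displayed in (15). The errors are $O(H^{\alpha'})$, $O(H^{2\alpha(1-\eta)})$ and $O(H^{\eta l})$. Taking $\eta$ small and then $l$ large proves Result 4.

**Without the Jacobian.** The relations $\rho^2=v^2(1\pm v^\alpha+\cdots)$ of [3] have $j=0$ and $c=\mp\frac12$. Written as a multiple of $(2H)^\alpha$, as in that paper, the correction has coefficient

$$\delta^\pm(\alpha,d)=\mp\,2^{-\alpha-1}D(\alpha,d).$$

This proves the conjectured scaling and its independence of higher terms in the dispersion relation. It also explains the numerical observation $\delta^+=-\delta^-$. The zeros of $D$ for $\alpha>0$ are simple and lie exactly at $\alpha=d,d+2,\dots$, as conjectured. As a check, $D(2,d)=d(d^2-4)/6$ reproduces the exact quartic result, eq. (32) of [3].

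**With the Jacobian.** For $f=1+cv^\alpha+\cdots$ in $d=3$, equation (1) gives $j=(\alpha+3)c$. The vacuum spectrum of the minimum length theory is therefore

$$\mathcal P=\left(\frac H{2\pi}\right)^2\left[1+(\alpha+2)\,c\,D(\alpha,3)\,H^\alpha+o(H^\alpha)\right]. \tag{21}$$

The correction is $3\pi cH$ for $\alpha=1$ and $10cH^2$ for $\alpha=2$. The soft commutator has $\alpha=2$ and $c=1$. Even when $J$ is too weak to produce the overdamped region of [7], it supplies three quarters of the correction in this case.

### 4.3 Two exact solutions

We return to the theory (1), with $d=3$, and put $k=\sqrt{\kappa^2-b^2}$. At large $r$ the vacuum mode is proportional to $e^{ikr}$, with $|q|^2\to\kappa/(2k)$.

**The commutator $f=\sqrt{1+v^2}$.** Here $v=\sinh r$, $\rho=\tanh r$ and $Z=\sinh^{-2}r\,\cosh^{-6}r$. The potential has the Pöschl–Teller form

$$V=16+\frac2{\sinh^2r}-\frac{12}{\cosh^2r}.$$

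Setting $q=Ce^{ikr}Y(\rho)$ gives $[(1-\rho^2)Y']'+2ikY'+(12-2\rho^{-2})Y=0$. Substitution shows that this is solved by

$$Y=\frac1\rho-ik+6\rho-\frac{15\rho^2(\rho-ik)}{1+k^2},\qquad Y(1)=\frac{(k+2i)(k+4i)}{1+ik}.$$

The normalization is $|CY(1)|^2=\kappa/(2k)$, and $\langle X^2\rangle=|C|^2$. For all $H<1/4$ we find

$$R=\frac{1-15H^2}{(1-12H^2)\sqrt{1-16H^2}}. \tag{22}$$

**The commutator $f=1+v$.** With $x=\ln v$, the field $\varphi=Z^{-1/2}q$ obeys

$$\varphi_{xx}-(3+4\rho)\varphi_x+\kappa^2\rho^2\varphi=0,\qquad \rho=\frac v{1+v}.$$

The Wronskian of two solutions, multiplied by $v^{-3}(1+v)^{-4}$, is constant. Put $k'=\sqrt{\kappa^2-25/4}$ and $k_\pm=k'\pm k$. The real solution that vanishes at $v=0$ is

$$\varphi_0=v^3(1+v)^{\frac52+ik'}\,{}_2F_1(2+ik_-,\,2+ik_+;\,4;\,-v).$$

By the connection formula [13, §15.8], at large $v$,

$$\varphi_0\simeq Kv^{\frac72+ik}+\text{c.c.},\qquad K=\frac{6\,\Gamma(2ik)}{\Gamma(2+ik_+)\Gamma(2-ik_-)}.$$

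Evaluating its Wronskian with the vacuum mode at both ends gives $3|\varphi(0)|=\sqrt{2k\kappa}\,|K|$. We now use $k_+k_-=6$, $(1+k_+^2)(1+k_-^2)=4\kappa^2$ and $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$. For all $H<2/7$ the result is

$$R=\frac{\cosh2\pi k'-\cosh2\pi k}{6\pi H\,\sinh2\pi k}. \tag{23}$$

At small $H$, equations (22) and (23) reduce to $1+5H^2$ and $1+3\pi H$. Both agree with (21), which they check independently. Each diverges at the threshold $bH=1$ of Result 2.

### 4.4 Memory of earlier epochs

In the standard theory, modes of sufficiently high momentum are insensitive to a smooth change in the expansion rate. A bounded frequency removes this protection. Oscillations caused by fixing the state at an initial time are familiar [1,14]. Here they arise in the vacuum itself.

Take a regular commutator and a background as in section 3.2, with $b\sup H<1$. Let $H=H_+$ for $t\ge0$, with $a(0)=1$. For $t\le0$ and $n\to\infty$, equation (3) tends to the system with $\rho=1$ and $g=b$, that is,

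$$\ddot q+\left(1-b^2H^2-b\dot H\right)q=0. \tag{24}$$

Let $\beta$ be the Bogoliubov coefficient of this single oscillator between $t=-\infty$ and $t=0$, and write $|\beta|=\sinh(\xi/2)$.

**Result 5.** *As $n\to\infty$, the vacuum spectrum is*

$$\mathcal P(n)=\mathcal P_{\rm dS}\left[\cosh\xi+\sinh\xi\,\cos2\vartheta(n)+o(1)\right]. \tag{25}$$

*Here $\mathcal P_{\rm dS}$ is the de Sitter vacuum value at $H_+$. The phase is continuous, and $\vartheta(\lambda n)-\vartheta(n)\to k\ln\lambda$, with $k=\sqrt{H_+^{-2}-b^2}$. If $H$ is non-increasing, then*

$$\xi\le\operatorname{artanh}(bH_-)-\operatorname{artanh}(bH_+),$$

*and a sudden drop of $H$ approaches equality.*

The variation $\mathcal V(t_1)$ in (11) is uniformly small when $n$ and $-t_1$ are large. On $[t_1,0]$ the coefficients of (3) converge uniformly as $n\to\infty$. Hence $I_-$, expressed through $Q(0)$ and $P(0)$, converges to the corresponding form for (24). In its ground state, the second-moment matrix of $(Q,P)$ has eigenvalues $\frac12e^{\pm\xi}$.

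Now write

$$X=A_n\left[Q(0)\cos\vartheta+P(0)\sin\vartheta\right].$$

The functions $A_n$ and $\vartheta(n)$ depend only on the de Sitter stage. In the de Sitter vacuum, the second-moment matrix tends to one half of the identity, so $A_n^2/(4\pi^2)\to\mathcal P_{\rm dS}$. This gives (25), after a constant shift of $\vartheta$.

The mode $\lambda n$ reaches $v=n$ after a time $H_+^{-1}\ln\lambda$. By (10), it has then rotated through the angle $k\ln\lambda+o(1)$, which gives the statement about the phase.

The bound on $\xi$ is (11) applied to (24). In a sudden drop, $q$ and $p$ are continuous while $\sigma$ jumps, so $\xi$ equals the size of the jump. This proves Result 5.

A mode leaves the horizon about $\ln n$ e-folds after $t=0$, yet the amplitude of the oscillations in (25) does not decrease with $n$. The spectrum is asymptotically flat if and only if $\beta=0$.

## 5 Conclusions

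The minimum length theory of [7] has a vacuum precisely when $bH_-<1$, for every regular commutator and every background of the kind considered in section 3.2. The Unruh relations fail this test at every $H$, and for them a flat spectrum is incompatible with finite energy density. Commutators that saturate as a power pass it at the Hubble rates relevant to inflation.

For these commutators the de Sitter spectrum is flat and its amplitude is now determined. The leading correction is (21), and two cases are known exactly, (22) and (23). The underlying formula (15) also gives the leading correction for modified dispersion relations without a Jacobian, in any dimension.

We have treated a free field with the action (1), and our amplitudes refer to a final de Sitter stage. Slow-roll corrections at horizon crossing and interactions have not been included.
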